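\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Ces\`aro means of spectral shift functions]{A Hilbert-space proof of
Ces\`aro convergence for finite-volume spectral shift functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hislop and M\"uller [Proc.\ Amer.\ Math.\ Soc.\ \textbf{138}, 2141--2150
(2010)] considered a non-negative, compactly supported perturbation of a
Schr\"odinger operator on growing cubes. They showed that, along suitable
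subsequences, the Ces\`aro means of the spectral shift functions converge
almost everywhere to a limit that does not exceed the infinite-volume spectral
shift function. Their argument rests on Koml\'os' theorem. We give a short,
elementary proof under the same hypotheses, which also shows that the two
functions are equal. The key step is an $\LL^2$-bound, obtained from the
Rayleigh--Ritz principle and eigenvalue interlacing for matrices. Once it is
known, the theorem follows from a second-moment computation.
\end{abstract}

\maketitle

\section{Statement of the Problem and Result}

This note is about recovering the spectral shift function (SSF) of a pair of
Schr\"odinger operators on $\R^d$ by counting eigenvalues in large cubes.

Let $d\in\N=\{1,2,\dots\}$, and consider $H_0:=-\Delta/2+V_0$ and $H_1:=H_0+V$,
defined as form sums on $\LL^2(\R^d)$. The real potentials $V_0$ and $V$ are
required to satisfy
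\begin{equation}\label{ass}\tag{$\star$}
\begin{split}
 &\max\{0,V_0\}\in\cK_{\mathrm{loc}}(\R^d),\qquad \max\{0,-V_0\}\in\cK(\R^d),\\
 &0\le V\in\cK_{\mathrm{loc}}(\R^d),\qquad \supp V\text{ compact},
\end{split}
\end{equation}
where $\cK$ is the Kato class and $\cK_{\mathrm{loc}}$ its local version
\cite{Sim82}. In particular, $V$ is integrable and infinitesimally form bounded
with respect to $-\Delta$. For $\nu\in\{0,1\}$ and $L>0$, let $H_\nu^{(L)}$ be
the Dirichlet restriction of $H_\nu$ to $\Lambda_L:=(-L/2,L/2)^d$, and let
$N_\nu^{(L)}(E)$ count its eigenvalues in $(-\infty,E]$ with multiplicity. The
finite-volume SSF is
\begin{equation}
 \xi_L:=N_0^{(L)}-N_1^{(L)}\ge0 .
\end{equation}
We write $\xi$ for the SSF of the pair $(H_1,H_0)$. Its definition is recalled
in the Appendix.

In general $\xi_L$ does not converge pointwise as $L\to\infty$. Kirsch
\cite{Kir87} found that $\sup_L\xi_L(E)=\infty$ for all $E>0$ when $d\ge2$,
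$V_0=0$ and $V\ne0$ is bounded. Hislop and M\"uller showed that averaging over
lengths removes this divergence at almost all energies.

\begin{theorem}[\cite{HiMu10}]\label{thm:HM}
Under \eqref{ass}, each sequence of lengths $L_j\to\infty$ has a subsequence
all of whose subsequences $(\widetilde L_k)_{k\in\N}$ have the following
property: for Lebesgue-almost every $E\in\R$, the limit of
$K^{-1}\sum_{k=1}^K\xi_{\widetilde L_k}(E)$ as $K\to\infty$ exists and is at
most $\xi(E)$.
\end{theorem}

The proof in \cite{HiMu10} has two stages. First, vague convergence of
$\xi_L(E)\,\d E$ is derived from the Feynman--Kac formula, the continuity of
heat kernels, Brislawn's theorem on traces of integral operators, and the
continuity theorem for Laplace transforms. This controls $\xi_L$ only in
$\LL^1_{\mathrm{loc}}$. The existence of the Ces\`aro limit is therefore taken
from Koml\'os' subsequence theorem \cite{Kom67}, which is applied on bounded
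energy intervals and followed by a diagonal argument. Fatou's lemma then gives
the inequality. See \cite{KaSc21} for a discussion of Koml\'os' theorem and its
proofs.

We work in a single $\LL^2$-space instead. Of the tools just listed, only the
Feynman--Kac formula remains, and the limit is identified at no extra cost.

\begin{theorem}\label{thm:main}
Under \eqref{ass}, each sequence of lengths $L_j\to\infty$ has a subsequence
$(L_{j_i})_{i\in\N}$ with the following property. If $i_1,i_2,\dots$ are
distinct positive integers and $\widetilde L_k:=L_{j_{i_k}}$, then
\begin{equation}\label{eq:main}
 \lim_{K\to\infty}\frac1K\sum_{k=1}^K\xi_{\widetilde L_k}(E)=\xi(E)
 \qquad\text{for Lebesgue-almost every }E\in\R .
\end{equation}
In particular, Theorem~\ref{thm:HM} holds.
\end{theorem}

On the half-line, Borovyk and Makarov \cite{BoMa12} proved an analogue of
\eqref{eq:main} for the continuous average over all lengths. In arbitrary
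dimension, the later papers \cite{HiMu11,GeNi12} quote Theorem~\ref{thm:HM} as
an inequality. We have not seen the equality stated, but see
Remarks~\ref{rem:L2}\,(ii).

Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main} from the following
convergence result.

\begin{theorem}\label{thm:weak}
Under \eqref{ass}, the family $(\xi_L)_{L>0}$ is bounded in
$\LL^2(\R,\e^{-E}\d E)$ and converges weakly in this space to $\xi$ as
$L\to\infty$.
\end{theorem}

\begin{remarks}
(i) Theorem~\ref{thm:weak} contains the vague convergence proved in
\cite{HiMu10}. An earlier result for $d=3$ is due to Geisler, Kostrykin and
Schrader \cite{GeKoSc95}. Gesztesy and Nichols \cite{GeNi12} obtained weak
convergence of weighted spectral shift measures by means of Fredholm
determinants. The idea of identifying the limit by monotone convergence in the
Feynman--Kac formula is taken from \cite{HiMu10}, which builds on
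\cite{GeKoSc95}. We apply it to Hilbert--Schmidt norms, so that no kernel has
to be evaluated on the diagonal.

(ii) The passage from weak $\LL^2$-convergence to Ces\`aro convergence almost
everywhere is classical; see R\'ev\'esz \cite{Rev65}. The argument in
Section~\ref{sec:main} combines the Banach--Saks selection of an almost
orthogonal subsequence with Rajchman's device of summing along the squares. The
gaps between squares are filled by positivity, as in Etemadi's proof of the
strong law of large numbers.
\end{remarks}

The boundedness in Theorem~\ref{thm:weak} comes from the next estimate. We
denote the trace norm by $\|\cdot\|_{\tr}$, the Hilbert--Schmidt norm by
$\|\cdot\|_{\HS}$ and the indicator function of a set $S$ by $\chi_S$.

\begin{theorem}\label{thm:L2}
Under \eqref{ass}, there is a constant $C$ such that, for all $L>0$ and
$M\in\R$,
\begin{equation}\label{eq:L2}
 \bigg(\int_{-\infty}^M\d E\;\xi_L(E)^2\bigg)^{1/2}
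 \le\big\|V^{1/2}\chi_{(-\infty,M]}(H_0^{(L)})\big\|_{\tr}\le C\,\e^{M/4}.
\end{equation}
\end{theorem}

\begin{remarks}\label{rem:L2}
(i) The point is that, since $V\ge0$, only an upper bound on $\xi_L$ is needed,
and the Rayleigh--Ritz principle reduces this to a question about matrices. For
these we use the rank-one argument behind the $\LL^p$-bound of Combes, Hislop
and Nakamura \cite{CoHiNa01}. Related compressions of a perturbation by
spectral projections appear in \cite[Thm.~2.7]{Pus09}. The weighted
factorization used for the second inequality is a standard device; compare
\cite[Sect.~B.9]{Sim82}.

(ii) Hundertmark, Killip, Nakamura, Stollmann and Veseli\'c
\cite[Thm.~2]{HKNSV06} proved stronger integrability of $\xi_L$, uniformly in
$L$, through almost exponential decay of the singular values of a semigroup
difference. Equality in Theorem~\ref{thm:HM} can also be obtained by adding
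their result to the proof in \cite{HiMu10}. We use no result from either paper.
\end{remarks}

\section{Proof of Theorem~\ref{thm:L2}}\label{sec:L2}

\subsection*{The first inequality}
Let $P:=\chi_{(-\infty,M]}(H_0^{(L)})$. Its range has finite dimension $m$ and
lies in the common form domain of $H_0^{(L)}$ and $H_1^{(L)}$. On $\ran P$,
diagonalize
\[
 (V^{1/2}P)^*(V^{1/2}P)=\sum_{r=1}^m s_r^2\,\Pi_r ,
\]
where the $\Pi_r$ are rank-one orthogonal projections and the $s_r\ge0$ are the
singular values of $V^{1/2}P$. Define operators on $\ran P$ by
$A_0:=H_0^{(L)}|_{\ran P}$ and $A_r:=A_{r-1}+s_r^2\Pi_r$, and let $n_r(E)$ count
the eigenvalues of $A_r$ in $(-\infty,E]$.

For $E\le M$ we have $n_0(E)=N_0^{(L)}(E)$. The quadratic form of $A_m$ is the
restriction of that of $H_1^{(L)}$ to $\ran P$, so $n_m\le N_1^{(L)}$ by the
Rayleigh--Ritz principle. Hence
\begin{equation}\label{eq:tele}
 0\le\xi_L\le n_0-n_m=\sum_{r=1}^m(n_{r-1}-n_r)\qquad\text{on }(-\infty,M].
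\end{equation}
By rank-one interlacing, $n_{r-1}-n_r$ takes only the values $0$ and $1$. Its
integral over $\R$ is $\tr A_r-\tr A_{r-1}=s_r^2$, so its norm in $\LL^2(\R)$ is
$s_r$. The triangle inequality now bounds the left-hand side of \eqref{eq:L2} by
$\sum_r s_r=\|V^{1/2}P\|_{\tr}$.

\subsection*{The second inequality}
We also allow $L=\infty$, with $\Lambda_\infty:=\R^d$ and
$H_\nu^{(\infty)}:=H_\nu$. Fix $t>0$ and put
$p_t(x):=(2\pi t)^{-d/2}\e^{-|x|^2/(2t)}$. We use the Feynman--Kac formula in its
standard form \cite{Sim79}, \cite[Thm.~B.7.1]{Sim82}, \cite[Sect.~6]{BHL00}:
under \eqref{ass}, the operator $\e^{-tH_\nu^{(L)}}$ has the bounded integral
kernel
\begin{equation}\label{eq:FK}
 k_{\nu,t}^{(L)}(x,y)=p_t(x-y)\,
 \E_{x,y}^{0,t}\Big[\Xi_L(b)\,\e^{-\int_0^t\d s\,(V_0+\nu V)(b(s))}\Big].
\end{equation}
The expectation refers to the Brownian bridge $b$ from $x$ to $y$ in time $t$,
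and $\Xi_L$ is the indicator of the event that $b$ stays in $\Lambda_L$. The
Cauchy--Schwarz inequality and $V\ge0$ give
\begin{equation}\label{eq:Gauss}
 k_{\nu,t}^{(L)}(x,y)^2
 \le p_t(x-y)^2\,\E_{x,y}^{0,t}\Big[\e^{-\int_0^t\d s\,2V_0(b(s))}\Big]
 \le C_t\,p_t(x-y),
\end{equation}
where $C_t$ is a bound for the heat kernel of $-\Delta/2+2V_0$ at time $t$. Such
a bound exists because \eqref{ass} also holds with $2V_0$ in place of $V_0$.

Write $H:=H_\nu^{(L)}$ and $w(x):=\e^{|x|}$, and factor
$V^{1/2}\e^{-2tH}=(V^{1/2}\e^{-tH}w)(w^{-1}\e^{-tH})$ into two integral
operators. By \eqref{eq:Gauss} and $w(y)\le w(x)w(x-y)$,
\[
 \|V^{1/2}\e^{-tH}w\|_{\HS}^2\le C_t\,\|Vw^2\|_{\LL^1}\|p_tw^2\|_{\LL^1},
 \qquad
 \|w^{-1}\e^{-tH}\|_{\HS}^2\le C_t\,\|w^{-2}\|_{\LL^1}.
\]
Both bounds are finite and independent of $L$. Therefore
\begin{equation}\label{eq:trnorm}
 \sup_{0<L\le\infty}\big\|V^{1/2}\e^{-2tH_\nu^{(L)}}\big\|_{\tr}<\infty
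 \qquad\text{for }t>0,\ \nu\in\{0,1\}.
\end{equation}
To finish, take $\nu=0$ and $t=1/8$, and use
$\|\e^{H_0^{(L)}/4}P\|\le\e^{M/4}$. \qed

\section{Proof of Theorem~\ref{thm:weak}}\label{sec:weak}

Adding a constant to $V_0$ translates $\xi$ and all $\xi_L$ by the same amount.
So we assume from now on that $H_0\ge0$. All these functions then vanish on
$(-\infty,0)$, and we regard them as functions on $[0,\infty)$, equipped with the
probability measure $\d\mu:=\e^{-E}\d E$. Writing
$\e^{-E}=\int_E^\infty\d M\,\e^{-M}$, we get from Theorem~\ref{thm:L2}
\begin{equation}\label{eq:bounded}
 \|\xi_L\|_{\LL^2(\mu)}^2
 =\int_0^\infty\d M\,\e^{-M}\int_0^M\d E\;\xi_L(E)^2\le2C^2
 \qquad(0<L<\infty).
\end{equation}
By weak compactness, it remains to show that $\xi$ is the only weak limit point
as $L\to\infty$.

Fix $n\in\N$, and put $t:=n/2$ and $\xi_\infty:=\xi$. For $0<L\le\infty$, the
operator $T_L:=\e^{-nH_0^{(L)}}-\e^{-nH_1^{(L)}}$ is trace class, and
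\begin{equation}\label{eq:moment}
 n\int_0^\infty\d E\;\e^{-nE}\xi_L(E)=\tr T_L .
\end{equation}
For finite $L$, both semigroups are trace class by \eqref{eq:Gauss}, and
\eqref{eq:moment} follows by summing
$n\int_\lambda^\infty\d E\,\e^{-nE}=\e^{-n\lambda}$ over the eigenvalues
$\lambda$. For $L=\infty$, it is the identity \eqref{eq:Krein} that defines
$\xi$. Since $\chi_{\Lambda_R}\to1$ strongly as $R\to\infty$,
\begin{equation}\label{eq:HS}
\begin{split}
 \tr T_L&=\lim_{R\to\infty}\tr\big(\chi_{\Lambda_R}T_L\chi_{\Lambda_R}\big)\\
 &=\lim_{R\to\infty}\Big(\big\|\e^{-tH_0^{(L)}}\chi_{\Lambda_R}\big\|_{\HS}^2
   -\big\|\e^{-tH_1^{(L)}}\chi_{\Lambda_R}\big\|_{\HS}^2\Big)\\
 &=\int_{\R^d\times\R^d}\d x\,\d y\;
   \big(k_{0,t}^{(L)}+k_{1,t}^{(L)}\big)\big(k_{0,t}^{(L)}-k_{1,t}^{(L)}\big).
\end{split}
\end{equation}
The Hilbert--Schmidt norms are finite by \eqref{eq:Gauss}, and the last step
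holds because the integrand is non-negative. Indeed, by \eqref{eq:FK} its two
factors are
\[
 p_t(x-y)\,\E_{x,y}^{0,t}\Big[\Xi_L(b)\,\e^{-\int_0^t\d s\,V_0(b(s))}
 \Big(1\pm\e^{-\int_0^t\d s\,V(b(s))}\Big)\Big]\ge0 .
\]
As $L\to\infty$, we have $\Xi_L(b)\uparrow1$ for every continuous path $b$, so
both factors increase to their values at $L=\infty$. Monotone convergence gives
$\tr T_L\to\tr T_\infty$.

Now let $g$ be the weak limit in $\LL^2(\mu)$ of $\xi_L$ along some sequence of
lengths tending to infinity. By \eqref{eq:moment},
\[
 \int\d\mu(E)\;\e^{-(n-1)E}\,\big(g(E)-\xi(E)\big)=0\qquad\text{for all }n\in\N .
\]
In the variable $u=\e^{-E}$, the measure $\mu$ is Lebesgue measure on $(0,1]$, and
$g-\xi$ is an integrable function all of whose moments vanish. The Weierstrass
approximation theorem yields $g=\xi$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We keep the normalization $H_0\ge0$ and work in the real Hilbert space
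$\LL^2(\mu)$. By Theorem~\ref{thm:weak}, the functions $g_j:=\xi_{L_j}-\xi$ tend
weakly to zero, and $D:=\sup_j\|g_j\|^2$ is finite. Hence we can choose
$j_1<j_2<\cdots$ inductively so that
\begin{equation}\label{eq:select}
 \sum_{h<i}|\langle g_{j_h},g_{j_i}\rangle|\le1\qquad\text{for all }i\in\N .
\end{equation}
Let $i_1,i_2,\dots$ be distinct, and put
$\sigma_K:=K^{-1}\sum_{k=1}^K\xi_{\widetilde L_k}$. Expanding the square and
using \eqref{eq:select}, we find
\begin{equation}
 \|\sigma_K-\xi\|^2=\frac1{K^2}\bigg\|\sum_{k=1}^Kg_{j_{i_k}}\bigg\|^2
 \le\frac{D+2}{K}.
\end{equation}
Thus $\sum_{q\in\N}(\sigma_{q^2}-\xi)^2$ is $\mu$-integrable, and so
$\sigma_{q^2}\to\xi$ almost everywhere as $q\to\infty$. Because $\xi_L\ge0$, the
sequence $K\sigma_K$ is non-decreasing, whence
\[
 \frac{q^2}{(q+1)^2}\,\sigma_{q^2}\le\sigma_K\le\frac{(q+1)^2}{q^2}\,\sigma_{(q+1)^2}
 \qquad\text{for }q^2\le K\le(q+1)^2 .
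\]
It follows that $\sigma_K\to\xi$ almost everywhere on $[0,\infty)$, where $\mu$ and
Lebesgue measure have the same null sets. On $(-\infty,0)$ both sides of
\eqref{eq:main} vanish. \qed

\section{Appendix: Definition of the Infinite-Volume SSF}

We use Kre\u{\i}n's theorem in the following form \cite[Ch.~8]{Yaf92}. Let $B_0$
and $B_1$ be self-adjoint operators with spectra in $[0,a]$, $a<\infty$, whose
difference is trace class. Then there is a unique real $\eta\in\LL^1(\R)$,
vanishing outside $[0,a]$, such that
\begin{equation}\label{eq:Krein}
 \tr(B_0^n-B_1^n)=\int_0^a\d u\;nu^{n-1}\eta(u)\qquad\text{for all }n\in\N .
\end{equation}
The SSF of $(H_1,H_0)$ is defined by taking $B_\nu:=\e^{-H_\nu}$ and
$\xi(E):=\eta(\e^{-E})$. This is the definition by the invariance principle that
is used in \cite{HiMu10}. Adding a constant $c$ to $V_0$ multiplies $B_0$ and
$B_1$ by $\e^{-c}$, and so translates $\xi$ by $c$. If $H_0\ge0$, we may take
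$a=1$. Then $\xi$ vanishes on $(-\infty,0)$ and belongs to $\LL^1(\mu)$, and
\eqref{eq:Krein} becomes \eqref{eq:moment} with $L=\infty$.

The definition presupposes the well-known fact that $\e^{-H_0}-\e^{-H_1}$ is trace
class. For completeness, we derive it from \eqref{eq:trnorm}. Assume $H_0\ge0$
and put $G_\nu(s):=V^{1/2}\e^{-sH_\nu}$. Duhamel's formula, understood weakly,
reads
\[
 \e^{-H_0}-\e^{-H_1}=\int_0^1\d s\;G_0(s)^*\,G_1(1-s).
\]
Since $V$ and $\max\{0,-V_0\}$ are infinitesimally form bounded with respect to
$-\Delta$, there is a constant $\gamma$ with $V\le\gamma(H_\nu+1)$. The spectral
theorem then gives $\|G_\nu(s)\|^2\le\gamma/s$ for $0<s\le1$. For $s\ge1/2$ we have
$\|G_\nu(s)\|_{\tr}\le\|G_\nu(1/2)\|_{\tr}<\infty$ by \eqref{eq:trnorm}. So the
trace norm of the integrand is at most a constant times
$\min\{s,1-s\}^{-1/2}$, which is integrable.

\end{document}
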